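\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{frontmatter}

\title{Vortex numbers in rotating Bose-Fermi superfluid mixtures: exact results in the Thomas-Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a rotating $^{41}$K-$^{6}$Li mixture by Wen {\it et al.} [arXiv:2207.09720] indicate that boson-fermion repulsion adds vortices to the Fermi superfluid, while the Bose superfluid first gains vortices and then loses them. We analyze the same three-dimensional density functional rigorously in the Thomas-Fermi limit, at leading logarithmic order, for a small Bose cloud immersed in a Fermi cloud. The repulsion may have any strength and the vortex lines may bend. We obtain an exact variational formula for each vortex number. It implies that repulsion lowers the fermionic critical frequency and raises the fermionic vortex number at every frequency above it. Beyond an explicit frequency, this number is exactly that of a pure Fermi gas with the same chemical potential. For oblate traps of equal aspect ratio, we also find the bosonic critical frequency and prove that its shift changes sign once, at an explicit coupling.
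\end{abstract}

\end{frontmatter}

\section{Introduction}\label{secI}

A superfluid stores angular momentum in quantized vortices, and counting them is a direct way to measure its response to rotation \cite{fetter,zwierlein}. Mixtures of Bose and Fermi superfluids \cite{ferrier,yao} allow one to ask how a second superfluid changes the count. In a stirred $^{41}$K-$^6$Li mixture, Yao {\it et al.} observed more lithium vortices when potassium was present \cite{yao}.

Vortices in such mixtures have been studied in two-dimensional traps \cite{wenli}, in the lowest Landau level \cite{jiang}, and at the scale of one core \cite{pan}. The work closest to ours is that of Wen, Zhou, Zhang and Li \cite{wen}, who minimized an orbital-free density functional numerically in three dimensions (3D). At selected frequencies and couplings they found a lower critical frequency and an extra vortex in the Fermi superfluid. Their bosonic vortex number rises at very weak repulsion and falls at stronger repulsion. They also saw fermionic vortex lines bend towards a bosonic vortex.

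The analytical theory is most developed for a single condensate. Its vortex density is known in two dimensions \cite{sheehy,correggi}. In 3D, Baldo, Jerrard, Orlandi and Soner derived a convex functional for the coarse-grained velocity and reduced it, under axial symmetry, to a weighted total-variation problem \cite{bjos1,bjos2}. The level sets of that problem are studied in Ref.~\cite{ajno}. For two condensates there are results on critical frequencies, on the absence of vortices and on segregated patterns \cite{amw,ans,as}, all in two dimensions. We know of no earlier theorem that fixes the sign of the change in vortex number caused by the interspecies interaction in 3D.

We first extend the limit theorem of Ref.~\cite{bjos2} to the mixture, including phase-separated states in which the densities jump (Theorem~\ref{T1}). We then express the vortex number as a supremum over trial vortex lines (Theorem~\ref{T2}). This gives our main result, Theorem~\ref{T3}: the fermionic enhancement holds at every repulsion, and outside an explicit inner region the Bose cloud is completely screened. Theorem~\ref{T4} locates the reversal of the effect on the bosons.

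Section~\ref{secII} introduces the model and its limit. Section~\ref{secIII} counts the vortices of one superfluid of given density. Section~\ref{secIV} treats the interaction, and Sec.~\ref{secV} concludes. The limit theorem is proved in the Appendix.

\section{Theoretical model and Thomas-Fermi limit}\label{secII}

Let $\Psi_b$ and $\Psi_p$ describe $N_b$ bosons of mass $m_b$ and $N_p$ fermion pairs of mass $m_p=2m_f$. The traps are $V_i=m_i(\omega_{i\perp}^2r^2+\omega_{iz}^2z^2)/2$, where $i=b,p$ and $(r,\varphi,z)$ are cylindrical coordinates. We use units in which the masses, cloud sizes and chemical potentials are of order one, and write $\ep$ for $\hbar$ in these units. Then $\ep$ is of the order of the healing length divided by the cloud radius, and the Thomas-Fermi limit is $\ep\to0$. We set
\[
\Lambda=\ln(1/\ep),\qquad k_i=\frac{m_i\Omega_i}{\hbar\Lambda},
\]
and keep $k_i>0$ fixed. Thus the rotation frequency $\Omega_i$ is an arbitrary fixed multiple of the critical one. We allow $\Omega_b\ne\Omega_p$.

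The polytropic functional of Ref.~\cite{wen}, divided by $\hbar^2$, is
\begin{equation}\label{E}
E[\Psi]=\int\Big\{\sum_i\frac{|\nabla\Psi_i|^2-2k_i\Lambda\, r\,\mathbf e_\varphi\cdot\bj[\Psi_i]}{2m_i}
+\frac{W(x,|\Psi_b|^2,|\Psi_p|^2)}{\ep^2}\Big\}d^3x,
\end{equation}
where $\bj[\Psi]=\mathrm{Im}(\Psi^*\nabla\Psi)$ and
\begin{gather*}
W(x,y_b,y_p)=\frac{g_{bb}}2y_b^2+\frac{G}{1+\gamma}y_p^{1+\gamma}+g\,y_by_p-a_by_b-a_py_p,\\
a_i(x)=\mu_i-V_i(x)=\mu_i\big(1-r^2/R_i^2-z^2/Z_i^2\big).
\end{gather*}
Here $g_{bb},G>0$, and $g=g_{bf}>0$ is arbitrary. We take $2/3\le\gamma\le1$, which includes the unitary gas ($\gamma=2/3$) and the molecular condensate ($\gamma=1$). Ground states minimize $E$ at fixed $N_b,N_p$, so the $\mu_i$ only add a constant.

The Thomas-Fermi densities $(n_b,n_p)$ minimize $W(x,\cdot)$ over $y_b,y_p\ge0$ at each point. Throughout, we assume that $\mu_b,\mu_p>0$ can be chosen so that $\int n_i=N_i$ and
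\begin{equation}\label{H}
R_b\le R_p/2,\qquad Z_b\le Z_p/2 .
\end{equation}
For the parameters of Ref.~\cite{wen} this holds at every $g$ (Sec.~\ref{KLi}).

Let $\bar n=(a_p/G)_+^{1/\gamma}$ be the density of a pure Fermi gas with the same $\mu_p$. Outside the ellipsoid $B=\{a_b>0\}$ we have $n_b=0$ and $n_p=\bar n$. Write $n_p=h\bar n$, $\alpha=a_b/a_p$ and $\beta=a_b/\bar n$. Minimizing over $y_b$ gives $n_b=(a_b-gn_p)_+/g_{bb}$. In $B$, the number $h\in[0,1]$ then minimizes a function $\Phi_x$ with derivative
\begin{equation}\label{Phi}
\Phi_x'(h)=h^\gamma-1+\frac{g}{g_{bb}}\,u_x(h),\qquad u_x(h)=\alpha\,(1-gh/\beta)_+ .
\end{equation}
This function need not be convex, so the densities can jump. They are nevertheless ordered, by an argument familiar from submodular minimization \cite{topkis}.

\begin{lemma}\label{L1}
In $\{a_p>0\}$, both $\alpha$ and $\beta$ have negative derivatives with respect to $r^2$ and $z^2$. If $\alpha(x)>\alpha(x')$ and $\beta(x)>\beta(x')$, then for any choice of minimizers
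\[
h(x)\le h(x'),\qquad n_b(x)/a_p(x)\ge n_b(x')/a_p(x').
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{H}, $a_b/\mu_b\le a_p/\mu_p$. For $s=1$ or $1/\gamma$, the derivative of $a_b/a_p^s$ with respect to $r^2$ is a positive multiple of
\[
-R_b^{-2}+sR_p^{-2}\,\frac{a_b/\mu_b}{a_p/\mu_p}\le-\tfrac58R_b^{-2}.
\]
The same calculation applies to $z^2$.

The second claim is trivial if $x'\notin B$. Otherwise $u_x\ge u_{x'}$, strictly wherever $u_x>0$. Suppose $h(x)>h(x')$. On the interval between these values, minimality gives $\int\Phi_x'\le0\le\int\Phi'_{x'}$, which forces $u_x=u_{x'}=0$ there. Then $\Phi'_{x'}=h^\gamma-1<0$ on the interval, a contradiction. The last inequality follows from $g_{bb}n_b/a_p=u_x(h)$.
\end{proof}

Hence $n_b$ and the depletion $\bar n-n_p=(1-h)\bar n$ are nonincreasing in $r$ and $|z|$. The minimizer is unique except at countably many points of each ray. At those points we define $n_i$ as its smallest possible value, which makes $n_i$ lower semicontinuous.

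For a density $n$, let $D=\{(r,z):r>0,\ n>0\}$. For $w$ of locally bounded variation in $D$, define
\begin{equation}\label{I}
I[w]=\int_D n\,|\nabla w|+\int_D n\Big(\frac{w^2}{r}-2krw\Big)dr\,dz .
\end{equation}

\begin{theorem}\label{T1}
The functional $I_i$ given by Eq.~\eqref{I} with $(n,k)=(n_i,k_i)$ has a unique minimizer $w_i$. As $\ep\to0$, ground states satisfy
\[
|\Psi_i|^2\to n_i\ \text{ in }L^1,\qquad
\Lambda^{-1}\bj[\Psi_i]\rightharpoonup \frac{n_iw_i}{r}\,\mathbf e_\varphi\ \text{ weakly in }L^1 .
\]
Their energy differs from the nonrotating ground-state energy by
\[
\Lambda^2\sum_i\frac{\pi}{m_i}I_i[w_i]+o(\Lambda^2).
\]
The same holds for either gas alone.
\end{theorem}

The coarse-grained phase winding around the circle $(r,z)$ is therefore $\Lambda w_i(r,z)$, and the vortex lines follow the level curves of $w_i$. We define the vortex number as the largest winding in the cloud,
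\[
\cN_i=\Lambda\nu_i,\qquad \nu_i=\operatorname{ess\,sup}w_i .
\]
The critical frequency $\Omega_c=\hbar\Lambda k_c/m$ is the value above which $\cN>0$. These are leading-order quantities. They do not resolve changes by $o(\Lambda)$ vortices or count vortices outside the cloud.

Note that $w_p$ does not depend on $\Omega_b$. At this order, fermionic lines bend in the same way whether or not the Bose cloud contains vortices. A direct force between the two kinds of vortex, as proposed in Ref.~\cite{wen}, can enter only at lower order.

\section{Vortex number of a superfluid with given density}\label{secIII}

For a set $S\subset D$ of locally finite perimeter, put
\[
P(S)=\int_{\partial S}n\,dl,\quad M(S)=\int_Snr\,dr\,dz,\quad K(S)=\int_S\frac nr\,dr\,dz,
\]
and $J_t(S)=P+2tK-2kM$. The reduced boundary $\partial S$, taken inside $D$, is a trial vortex line. We call $S$ admissible if $P$ and $K$ are finite. We write $J_t^f$ when the weight is $f$ instead of $n$.

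\begin{theorem}\label{T2}
The vortex number is
\begin{equation}\label{count}
\cN=\sup_S\frac{\Big[\dfrac{m\Omega}{\hbar}\displaystyle\int_Snr\,dr\,dz-\dfrac\Lambda2\int_{\partial S}n\,dl\Big]_+}{\displaystyle\int_S(n/r)\,dr\,dz},
\end{equation}
where $S$ runs over admissible sets of positive area. Equivalently, $\nu>t\ge0$ if and only if $J_t(S)<0$ for some $S$. In particular, $k_c=\inf_SP/(2M)$.
\end{theorem}

\begin{proof}
Truncation shows that $w\ge0$. The coarea formula gives the standard decomposition \cite{ajno}
\begin{equation}\label{coarea}
I[w]=\int_0^\infty J_t(\{w>t\})\,dt .
\end{equation}
Let $\Lambda t_*$ be the right side of Eq.~\eqref{count}. Since $J_t\ge0$ for $t\ge t_*$, we have $I[\min(w,t_*)]\le I[w]$. Uniqueness gives $\nu\le t_*$. Conversely, for $\tau>0$,
\[
0\le I[w+\tau1_S]-I[w]\le\tau J_\nu(S)+\tau^2K(S).
\]
Letting $\tau\to0$ gives $J_\nu(S)\ge0$ for all $S$, so $\nu\ge t_*$.
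\end{proof}

It follows that $\cN(\Omega)$ is convex and vanishes at $\Omega=0$. The straight line $S=\{r>r_1\}$ has $K<M/r_1^2$, so
\begin{equation}\label{straight}
\nu\ge r_1^2\,\big[k-P/(2M)\big],
\end{equation}
strictly if the right side is positive. If $R$ is the radius of the cloud, then $M\le R^2K$ gives $\nu\le kR^2$. Together these bounds recover Feynman's rule $\cN\sim m\Omega R^2/\hbar$ as $k\to\infty$. We need two sharper bounds.

\begin{lemma}\label{L2}
(a) Let $n$ and $f$ be nonincreasing in $r$, with $0\le f\le n$ and $f=0$ for $r>R$. If $t\ge(kR^2-1)_+$, then $J^f_t(S)\ge0$ for every $S$ admissible for $n$.

(b) Let $n\propto(1-r^2/R^2-z^2/Z^2)_+^{1/\gamma}$. Then $\nu\ge(\sqrt kR-\sqrt3)^2$ if $kR^2>3$, and $\nu>kR^2/4-1$ if $kR^2>4$.
\end{lemma}

\begin{proof}
(a) For almost every $z$, the slice of $S$ is a union of intervals $(r_1,r_2)$. Each has $r_1>0$ because $K<\infty$. The weighted perimeter is at least the integral over $z$ of $\sum f(r_1,z)$. For each interval,
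\[
2\int_{r_1}^{r_2}f\,(kr-t/r)\,dr\le f(r_1,z)\,(kR^2-t)_+\le f(r_1,z),
\]
since the integrand is positive only for $\sqrt{t/k}<r\le R$.

(b) The column density is proportional to $(1-r^2/R^2)^q$ with $q=1/\gamma+1/2\le2$. For $r_1^2=sR^2$ this gives $P/(2M)=(q+1)/[R^2(1-s)]$. Equation~\eqref{straight} yields $\nu\ge s[kR^2-3/(1-s)]$. Take $s=1-\sqrt{3/(kR^2)}$ and $s=1/4$.
\end{proof}

The critical frequency can be evaluated for a large class of profiles.

\begin{lemma}\label{L3}
Let $n$ be a nonincreasing function of $\rho=(r^2+\lambda^2z^2)^{1/2}$ with $\lambda\ge1$ and $\int n\,d^3x=N$. Suppose that $\ln n$ is concave in $\rho^2$ inside the cloud. A jump at the edge is allowed. Then
\begin{equation}\label{kc}
\Omega_c=\frac{\pi\hbar\Lambda}{mN}\int n(0,z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The sets $\{r>r_1\}$ with $r_1\to0$ give the upper bound. Stretching $z$ by $\lambda$ multiplies $M$ by $\lambda$ and $P$ by at most $\lambda$, with equality for vertical lines. It therefore suffices to prove the lower bound for $\lambda=1$. Put
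\[
c=\frac{\int_0^\infty n\,d\rho}{\int_0^\infty n\rho^2d\rho},\qquad
A(\rho)=\frac1{\rho n}\int_0^\rho n(s)(1-cs^2)\,ds .
\]
The last integral rises and then returns to zero at the edge, so $A\ge0$. The function $\rho n(1-A)$ vanishes at $\rho=0$ and is nonnegative at the edge. Its derivative, $\rho^2n\,[c+2\,d\ln n/d(\rho^2)]$, can change sign only from $+$ to $-$. Hence $A\le1$.

With $\theta$ the polar angle, let $\boldsymbol\xi=-A\sin\theta\,\mathbf e_\rho-\cos\theta\,\mathbf e_\theta$. Then $|\boldsymbol\xi|\le1$, and the planar divergence of $n\boldsymbol\xi$ is $cnr$. There is no flux through the edge, and $S$ has no trace on the axis because $K<\infty$. The divergence theorem gives $cM(S)\le P(S)$. So $k_c\ge c/2$, which is the value in Eq.~\eqref{kc}.
\end{proof}

For a pure gas, $k_cR^2=1/\gamma+3/2$. At $\gamma=1$ this is the known coefficient $5/2$ \cite{lundh}; straight and bent lines in that profile were compared in Ref.~\cite{aj}.

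\section{Effects of the boson-fermion repulsion}\label{secIV}

A superscript $0$ denotes a pure gas with the same trap and the same particle number as in the mixture.

\subsection{The Fermi superfluid}

Let $\Delta N=\int(\bar n-n_p)\,d^3x$ be the number of displaced pairs. It is positive, since Eq.~\eqref{Phi} gives $h<1$ wherever $n_b>0$. Define
\[
\vartheta=\big(1+\Delta N/N_p\big)^{2\gamma/(2+3\gamma)}>1 .
\]
At unitarity the exponent is $1/3$. In this subsection $k=k_p$, and $\bar w,\bar\nu,\bar k_c$ refer to the profile $\bar n$.

\begin{theorem}\label{T3}
The following statements hold for every $g>0$.

(i) For all $\Omega$,
\begin{equation}\label{main}
\cN_p(\Omega)\ge\cN_p^0(\vartheta\Omega)\ge\vartheta\,\cN^0_p(\Omega),\qquad
\Omega_{c,p}\le\Omega^0_{c,p}/\vartheta .
\end{equation}

(ii) Let $r_c=R_b+(2k)^{-1/2}$ and $t_c=kr_c^2$. Then $(w_p-t_c)_+=(\bar w-t_c)_+$. If $k(R_p-R_b)^2\ge6$, then
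\begin{equation}\label{screen}
\cN_p(\Omega)=\cN_p^0(\vartheta\Omega).
\end{equation}

(iii) If $Z_p\le R_p$, then $k_{c,p}<\bar k_c$. For $k_{c,p}<k\le\bar k_c$ and almost every $t\in(0,\nu_p)$, the vortex line $\partial\{w_p>t\}$ reaches the Bose cloud.
\end{theorem}

Part (ii) says that only the innermost $\Lambda t_c$ lines can be displaced. All the others lie where they would in a pure gas with the same chemical potential.

\begin{proof}
(i) The particle number of a pure gas scales as $R^{3+2/\gamma}$. Up to a constant factor, $\bar n$ is therefore $n_p^0$ dilated by $\sqrt\vartheta$. Equation~\eqref{count} gives $\bar\nu(k)=\nu_p^0(\vartheta k)$, and convexity gives $\nu_p^0(\vartheta k)\ge\vartheta\nu_p^0(k)$. It remains to show that $\nu_p\ge\bar\nu$ when $\bar\nu>0$.

We treat the depletion $f=\bar n-n_p$ as the density of a fictitious superfluid. Since $J_t$ is linear in its weight,
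\begin{equation}\label{split}
J_t^{n_p}(S)=J_t^{\bar n}(S)-J_t^f(S).
\end{equation}
Lemma~\ref{L2}(b) and Eq.~\eqref{H} give $\bar\nu>(kR_b^2-1)_+$. Take $t$ strictly between these two numbers. By Theorem~\ref{T2}, some $S$ has $J_t^{\bar n}(S)<0$. By Lemma~\ref{L1}, $f$ is nonincreasing in $r$, and it vanishes for $r>R_b$. Lemma~\ref{L2}(a) then gives $J^f_t(S)\ge0$. Hence $J_t^{n_p}(S)<0$ and $\nu_p>t$. Let $t\to\bar\nu$.

(ii) Let $n$ be $n_p$ or $\bar n$, with minimizer $w$. For $u\ge0$ define
\[
I_c[u]=\int n|\nabla u|+\int n\Big[\frac{u^2}r+2\Big(\frac{t_c}r-kr\Big)u\Big]dr\,dz .
\]
We have $I[\min(w,t_c)+u]\le I[\min(w,t_c)]+I_c[u]$, with equality for $u=(w-t_c)_+$. So $(w-t_c)_+$ minimizes $I_c$, and it is the only minimizer by strict convexity.

We claim that setting $u=0$ for $r<r_c$ does not increase $I_c$. Every term removed is nonnegative, and the new jump costs at most $\int nu\,dz$ evaluated at $r=r_c^-$. On $R_b<r<r_c$ the weight $n=\bar n$ is nonincreasing in $r$. On this interval $\psi=1-2k(r_c-r)^2$ rises from $0$ to $1$, and $\psi'\le2(t_c/r-kr)$. Integrating $\partial_r(n\psi u)$ gives
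\[
(nu)(r_c^-,z)\le\int_{R_b}^{r_c}n|\partial_ru|+\int_{R_b}^{r_c}2n\Big(\frac{t_c}r-kr\Big)u\,dr .
\]
The removed terms thus pay for the jump.

Both minimizers therefore vanish for $r<r_c$. The two functionals $I_c$ coincide on such functions, so the minimizers are equal. If $k(R_p-R_b)^2\ge6$, Lemma~\ref{L2}(b) gives
\[
\sqrt{\bar\nu}\ge\sqrt kR_b+\sqrt6-\sqrt3>\sqrt kR_b+1/\sqrt2=\sqrt{t_c},
\]
and so $\nu_p=\bar\nu$.

(iii) Take $k=\bar k_c\le3/R_p^2$ and $S=\{r>r_1\}$ with $r_1\to0$. By Lemma~\ref{L3}, $J_0^{\bar n}(S)\to0$. On the other hand, $J_0^f(S)\ge(1-kR_b^2)\int f(r_1,z)\,dz$ has a positive lower bound. Equation~\eqref{split} gives $k_{c,p}<\bar k_c$.

Now let $S_t=\{w_p>t\}$. Replacing $w_p$ by $w_p-\min[(w_p-t)_+,\tau]$ in Eq.~\eqref{coarea} shows that $\int_t^{t+\tau}J_s(S_s)\,ds\le0$. Hence $J_0^{n_p}(S_t)<0$ for almost every $t\in(0,\nu_p)$. Suppose $\partial S_t$ stayed at a positive distance from the Bose cloud. Near the cloud, $S_t$ would either fill $D$ or be empty, and $K<\infty$ excludes the first case. Then $J_0^{\bar n}(S_t)=J_0^{n_p}(S_t)<0$, which is impossible for $k\le\bar k_c$.
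\end{proof}

\subsection{The Bose superfluid}

Let $\lambda_i=\omega_{iz}/\omega_{i\perp}$. Let $r_b$ and $r_0$ be the equatorial radii of the Bose cloud with and without fermions, and put
\begin{equation}\label{gstar}
g_*=g_{bb}\,\frac{m_p\omega_{p\perp}^2}{m_b\omega_{b\perp}^2}.
\end{equation}
For $\lambda_p=\lambda_b$ this is the coupling, familiar from M\o lmer's work \cite{molmer}, at which the fermion density is flat across the condensate.

\begin{theorem}\label{T4}
(i) If $\lambda_p\ge\lambda_b$ and $g>g_*$, then $r_b<r_0$, and $\cN_b<\cN_b^0$ whenever $k_b(r_0-r_b)^2\ge3$.

(ii) If $\lambda_p=\lambda_b\ge1$, then $\Omega_{c,b}$ is given by Eq.~\eqref{kc} for every $g>0$, and
\[
\operatorname{sgn}(\Omega_{c,b}-\Omega^0_{c,b})=\operatorname{sgn}(g-g_*).
\]
For $g<g_*$, $\cN_b>\cN_b^0$ at all sufficiently large $k_b$. For $g=g_*$, $\cN_b=\cN_b^0$ at all $k_b$.
\end{theorem}

\begin{proof}
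Consider a point where the minimizer is unique and $n_b>0$. There $n_p$ is a local minimizer, on $y\ge0$, of a function with derivative
\[
Gy^\gamma-g^2y/g_{bb}-L,\qquad L=a_p-ga_b/g_{bb}.
\]
The function $Gy^\gamma-g^2y/g_{bb}$ is concave and vanishes at $0$. Hence $n_p=p(L)$, where $p=0$ for $L\le0$ and $p$ inverts the increasing branch for $L>0$. The function $p$ is convex, and strictly increasing where it is positive. Inside the Bose cloud,
\[
g_{bb}n_b=U-V_b,\qquad U=\mu_b-g\,p(L),
\]
whereas $g_{bb}n_b^0=(\mu_b^0-V_b)_+$. On the plane $z=0$, $L$ is an affine function of $V_b$ with slope $(g-g_*)/g_{bb}$.

(i) Here $U$ is nonincreasing in $r$ at $z=0$. Extend the equatorial boson profile along the level surfaces of $V_b$, and call the result $\tilde n$. Since $\lambda_p\ge\lambda_b$, $a_p$ is largest at the equator of each such surface. Lowering $a_p$ at fixed $a_b$ cannot raise $n_p$, so $n_b\ge\tilde n$.

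Suppose $r_b\ge r_0$. Then $U\ge V_b(r_b,0)\ge\mu_b^0$ on the equatorial section of the cloud, so $n_b\ge\tilde n\ge n_b^0$. Equal particle numbers force equality. Thus $U$ is constant while $L$ strictly increases, which requires $n_p=0$ in the cloud. Both densities would then tend to zero at its edge. This is impossible because $a_p>0$ there. Hence $r_b<r_0$. If $k_b(r_0-r_b)^2\ge3$, Lemma~\ref{L2} gives
\[
\nu_b\le(k_br_b^2-1)_+<k_br_b^2\le(\sqrt{k_b}\,r_0-\sqrt3)^2\le\nu_b^0 .
\]

(ii) Now $L$ is affine in $\rho^2=r^2+\lambda_b^2z^2$ everywhere. So $n_b$ is concave in $\rho^2$ inside the cloud, and Lemma~\ref{L3} applies. The difference $d=n_b-n_b^0$ satisfies $\int\rho^2d\;d\rho=0$. If it changes sign once, at $\rho_\times$, then
\[
\int d\;d\rho=\int(1-\rho^2/\rho_\times^2)\,d\;d\rho
\]
has the sign that $d$ takes for $\rho<\rho_\times$. By Eq.~\eqref{kc}, this is the sign of $\Omega_{c,b}-\Omega_{c,b}^0$.

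For $g>g_*$, $d$ is nonincreasing on $(0,r_b)$ and negative on $(r_b,r_0)$. The shift is therefore positive.

For $g\le g_*$, we have $g\alpha/g_{bb}\le R_b^2/R_p^2\le1/4$. By Eq.~\eqref{Phi}, $\Phi_x'$ is negative for $h\le1/2$ and has slope at least $2/3-1/2>0$ on $[1/2,1]$. The minimizer is therefore unique and continuous in $x$, with $n_p>0$. In particular $U=V_b$ at the edge of the Bose cloud.

If $g=g_*$, then $U$ is constant and $n_b=n_b^0$. If $g<g_*$, then $U$ strictly increases outwards. In that case $r_b\le r_0$ would give $n_b<n_b^0$ throughout the cloud, so $r_b>r_0$. Thus $d$ is increasing on $(0,r_0)$ and positive on $(r_0,r_b)$, and the shift is negative. Finally, $\nu_b/\nu_b^0\to r_b^2/r_0^2>1$ as $k_b\to\infty$.
\end{proof}

\subsection{The $^{41}$K-$^6$Li mixture}\label{KLi}

Reference~\cite{wen} uses $N_b=10^4$, $N_p=10^5$, a boson scattering length $60.5a_0$, and a unitary gas with Bertsch parameter $0.41$. The radial and axial trap frequencies are $(20,85)$~Hz for bosons and $(40,237)$~Hz for fermions. In frequency units, the standard Thomas-Fermi formulas give $\mu_b^0\approx128$~Hz and $\mu_p^0\approx7.8$~kHz.

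We verify our standing assumption for all $g$ at once. Let $\mathcal P=\frac25\bar n(0)\mu_p$ be the central pressure of the pure Fermi gas. In $B$,
\[
\tfrac12g_{bb}n_b^2-a_bn_b-\mathcal P\le\min W\le-a_b^2/(2g_{bb}),
\]
so $g_{bb}n_b\ge a_b-\sqrt{2g_{bb}\mathcal P}$. At $\mu_p=1.05\mu_p^0$ the square root is $\Delta\approx213$~Hz. Consider the rectangle
\[
\mu_b^0\le\mu_b\le\mu_b^0+\Delta,\qquad \mu_p^0\le\mu_p\le1.05\mu_p^0 .
\]
On it, $R_b/R_p<0.23$ and $Z_b/Z_p<0.32$, so Eq.~\eqref{H} holds. Also, $\bar n(0)|B|$ is less than $6\%$ of $\int\bar n$.

Each particle number is at most its target on the lower face for its chemical potential. It is at least its target on the upper face, by the bound on $n_b$ and by $0.94\times1.05^3>1$. The particle numbers are continuous in the $\mu_i$, since the minimizer is unique almost everywhere. The Poincar\'e-Miranda theorem then gives the required $\mu_b,\mu_p$.

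Theorem~\ref{T3} thus applies across the whole miscible-immiscible transition, with $1<\vartheta<1.021$. Equation~\eqref{screen} holds for $\Omega\ge3.4\,\Omega^0_{c,p}$. In that range, even arbitrarily strong repulsion is equivalent to raising $\Omega$ by at most $2.1\%$.

The coupling $g_*$ corresponds to $a_{bf}\approx9a_0$, or $0.15$ times the experimental value. Reference~\cite{wen} finds an extra bosonic vortex at $0.05$ times that value, and fewer vortices than in the pure gas at $4$ and $6$ times it. The aspect ratios are $\lambda_b=4.25$ and $\lambda_p\approx5.9$, so Theorem~\ref{T4}(i) applies to this trap. Part (ii) requires matched aspect ratios.

\section{Conclusions}\label{secV}

We have determined the leading-order vortex distribution of a rotating 3D Bose-Fermi mixture at any repulsion, and expressed both vortex numbers through Eq.~\eqref{count}. An immersed Bose cloud satisfying Eq.~\eqref{H} always promotes fermionic vortices. In an oblate trap the first of them run to the Bose cloud. At higher frequencies the cloud changes their total only through the number of pairs it displaces. For oblate traps of equal aspect ratio, the shift of the bosonic critical frequency reverses exactly at $g_*$.

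These results concern ground states of the functional \eqref{E} as $\ep\to0$. They do not give the integer counts of a cloud with only a few vortices, or the outcome of stirring for a finite time. The comparison of bosonic vortex numbers at intermediate frequencies remains open.

\appendix
\section{Proof of Theorem~\ref{T1}}

We use the following result of Ref.~\cite{bjos1} (Theorem 2 and Remarks 2 and 4). On a cube $Q$, let $\mathcal G[u]=\int_Q[|\nabla u|^2+c\ep^{-2}(1-|u|^2)^2]$, with any fixed $c>0$.
\begin{itemize}
\item[(A)] If $\mathcal G[u_\ep]=O(\Lambda^2)$ and $\bj[u_\ep]/\Lambda\rightharpoonup v$, then $\curl v$ is a measure and $\liminf\mathcal G[u_\ep]/\Lambda^2\ge\int_Q(|v|^2+|\curl v|)$.
\item[(B)] For smooth $v$ there are $u_\ep$ with $\mathcal G[u_\ep]=O(\Lambda^2)$ such that $\bj[u_\ep]/(\Lambda|u_\ep|)\rightharpoonup v$ in $L^2$, $|\nabla u_\ep|^2/\Lambda^2\rightharpoonup|v|^2+|\curl v|$ as measures, and $\int_Q(1-|u_\ep|^2)^2=o(\ep^2\Lambda^2)$.
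\end{itemize}
Let $E^0$ be the functional \eqref{E} with $k_i=0$, and let $e_\ep$ be its minimum at the given particle numbers. Put $W_0(x)=\min_yW(x,y)$ and
\[
F_i[v]=\frac1{2m_i}\int_{\{n_i>0\}}n_i\big(|v|^2+|\curl v|-2k_irv_\varphi\big).
\]
Constants $c,C>0$ are independent of $\ep$. For a single gas, omit one component throughout.

\medskip\noindent{\it Step 1: densities and normalization.}
Smooth approximations of $\sqrt{n_i}$ show that $\ep^2e_\ep\to\int W_0$. Each of $y_b^2$, $y_p^{1+\gamma}$, $y_by_p$ and $(1+|x|^2)y_i$ is at most $C(W-W_0)$ plus a bounded function of compact support. The rotation term is bounded by half the kinetic energy plus $C\Lambda^2\int r^2|\Psi|^2$. Hence any family with $\ep^2E[\Psi]\le\int W_0+o(1)$, or with this bound for $E^0$, satisfies
\begin{equation}\label{star}
\ep^2\int|\nabla\Psi|^2+\int(W-W_0)\to0 .
\end{equation}
Since the pointwise minimizer is unique almost everywhere, $|\Psi_i|^2\to n_i$ in measure. By generalized dominated convergence, all the terms listed above then converge in $L^1$.

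Suppose the particle numbers of such a family are wrong by a total of $\delta N$. Multiplying each $|\Psi_i|^2$ by a constant corrects them at an energy cost
\begin{equation}\label{renorm}
o(\ep^{-2})\,\delta N .
\end{equation}
Indeed, the derivative of $\ep^2E$ or $\ep^2E^0$ with respect to that constant tends to $\int n_i\,\partial_{y_i}W(x,n)=0$.

For a ground state put $\eta_i=|\Psi_i|$ and $Y_i=\bj[\Psi_i]/(\Lambda\eta_i)$, with $Y_i=0$ where $\eta_i=0$. Then
\begin{equation}\label{polar}
e_\ep\ge E[\Psi]=E^0[\eta]+\Lambda^2\sum_i\frac1{2m_i}\int\big(|Y_i|^2-2k_ir\eta_iY_{i,\varphi}\big).
\end{equation}
Here $E^0[\eta]\ge e_\ep$, and $r\eta_i\to r\sqrt{n_i}$ in $L^2$. So $Y_i$ is bounded in $L^2$, and $E^0[\eta]-e_\ep=O(\Lambda^2)$. Pass to a subsequence along which $Y_i$ converges weakly, and write its limit on $\{n_i>0\}$ as $\sqrt{n_i}\,v_i$. Then $\bj[\Psi_i]/\Lambda\rightharpoonup n_iv_i$.

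\medskip\noindent{\it Step 2: lower bound.}
The potential $W$ is not convex, and an interface costs much more energy than the vortices. We separate the two contributions by truncating the densities.

Define
\begin{align*}
y\wedge y'&=(\min(y_b,y_b'),\max(y_p,y_p')),\\
y\vee y'&=(\max(y_b,y_b'),\min(y_p,y_p')).
\end{align*}
Since $g>0$, we have $W(y\wedge y')+W(y\vee y')\le W(y)+W(y')$. Fix $x_0$ and $\delta>0$, and let $y^\pm$ minimize $W(x_0,y)\mp\delta(y_b-y_p)$. The last inequality and the minimality of $y^\pm$ give, at $x_0$,
\begin{align*}
W(y)-W(y\wedge y^+)&\ge\delta\,|y-y\wedge y^+|_1,\\
W(y)-W(y\vee y^-)&\ge\delta\,|y-y\vee y^-|_1,
\end{align*}
where $|y|_1=|y_b|+|y_p|$. Applying these to a minimizer of $W$ shows that $y_b^-\le y_b^+$ and $y_p^+\le y_p^-$. So $\Pi y=(y\wedge y^+)\vee y^-$ is the projection onto the rectangle with corners $y^\pm$. For $x$ near $x_0$ and all $y$,
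\begin{equation}\label{gain}
W(x,y)-W(x,\Pi y)\ge\tfrac12\delta\,|y-\Pi y|_1 .
\end{equation}
Let $\ell_i^2$ be the lower edges of the rectangle. Equation~\eqref{gain} gives $n_i\ge\ell_i^2$ near $x_0$. As $\delta\to0$, the points $y^\pm$ accumulate at minimizers, so $\ell_i^2\to n_i(x_0)$.

Choose continuous functions $\phi_i<n_i$. By compactness, each open cube of a sufficiently fine grid covering the clouds has a rectangle that satisfies Eq.~\eqref{gain} and $\ell_i^2\ge\phi_i$ on the cube. Let $\mathcal U$ be the union of these finitely many cubes. On $\mathcal U$ define $\hat\eta\ge0$ by $\hat\eta^2=\Pi(\eta_b^2,\eta_p^2)$, and put $d=|\eta^2-\hat\eta^2|_1$. Replacing $\eta$ by $\hat\eta$ lowers the energy density by
\[
\Theta=\sum_i\frac{|\nabla(\eta_i-\hat\eta_i)|^2}{2m_i}+\frac{W(x,\eta^2)-W(x,\hat\eta^2)}{\ep^2},
\]
whose last term is at least $c\ep^{-2}d$.

We join $\hat\eta$ to $\eta$ by De Giorgi's method of selecting a good layer. For integers $0\le l\le\ep^{-1/2}$, let
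\[
\mathcal U_l=\{x\in\mathcal U:\operatorname{dist}(x,\partial\mathcal U)>\sqrt\ep-l\ep\},\qquad
\Gamma_l=1+\int_{\mathcal U_l}\Theta .
\]
Since $1\le\Gamma_l\le C\ep^{-2}$, some $l$ has $\Gamma_{l+1}\le(1+o(1))\Gamma_l$. Take a cutoff $\chi$ equal to $1$ on $\mathcal U_l$ and $0$ outside $\mathcal U_{l+1}$, with $|\nabla\chi|\le1/\ep$. Set $\tilde\eta=\eta+\chi(\hat\eta-\eta)$.

In the layer, the energy density rises by at most $C\Theta$. For the gradient term, this holds because $(\eta_i-\hat\eta_i)^2\le d$ and $\nabla\hat\eta_i=0$ where $\hat\eta_i\ne\eta_i$. For the potential, lowering a density costs at most $Cd$, because $\partial_{y_i}W\ge-C$. A density is raised by at most $\min(C,d)$, with slope $\partial_{y_i}W\le C(1+d)$, which also costs at most $Cd$.

The particle numbers change by at most $C\ep^2\Gamma_{l+1}$. Restoring them costs $o(\Gamma_l)$ by Eq.~\eqref{renorm}, and the resulting state has energy at least $e_\ep$. Therefore
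\begin{equation}\label{excess}
E^0[\eta]-e_\ep\ge(1-o(1))\int_{\mathcal U_l}\Theta-o(1).
\end{equation}

On a cube with $\ell_i>0$, set $u=\Psi_i/\max(\eta_i,\ell_i)$ and $\sigma=\min(1,\ell_i/\eta_i)$. Then
\[
\ell_i^2|\nabla u|^2\le|\nabla(\eta_i-\hat\eta_i)|^2+\sigma^2\Lambda^2|Y_i|^2,\qquad(1-|u|^2)^2\le d/\ell_i^2,
\]
and $\bj[u]/\Lambda\rightharpoonup v_i$. Apply (A) on slightly smaller cubes. Apply weak lower semicontinuity to the remainder $(1-\sigma^2)|Y_i|^2$, where $\sigma^2\to\ell_i^2/n_i$ in measure, and to $|Y_i|^2$ elsewhere. Each cube then contributes at least $(2m_i)^{-1}\int(n_i|v_i|^2+\ell_i^2|\curl v_i|)$.

In particular, $\curl v_i$ is a measure on $\{n_i>0\}$, and we may choose grids whose faces it does not charge. Since $n_i$ is lower semicontinuous, we can let $\phi_i$ increase to $n_i$. Equations~\eqref{polar} and \eqref{excess} yield
\begin{equation}\label{lower}
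\liminf\Lambda^{-2}(\min E-e_\ep)\ge\sum_iF_i[v_i].
\end{equation}

\medskip\noindent{\it Step 3: upper bound.}
Multiply a nonnegative nonrotating ground state by $\cos\phi$, where the smooth function $\phi\in[0,\pi/2]$ is $0$ near the clouds and $\pi/2$ outside a ball. The gradient energy rises by $O(1)$. The potential energy falls by at least $c\ep^{-2}\delta N$, which covers the cost \eqref{renorm}. We obtain normalized functions $\eta_i$, supported in a fixed ball, with $E^0[\eta]\le e_\ep+O(1)$.

Given smooth fields $v_i'$, take $u_i$ from (B) on a much larger cube. Replace $u_i$ by $u_i/\max(|u_i|,\sigma_0)$, with $\sigma_0<1$ fixed. This multiplies $|\nabla u_i|$ by at most $1/\sigma_0$, and $\bj[u_i]/\Lambda\rightharpoonup v_i'$. Now $|u_i|\le1$, and $\Sigma_i=\{|u_i|<1\}$ has volume $o(\ep^2\Lambda^2)$.

Consider $\Psi_i^s(x)=\eta_i(x)u_i(x-s)$, and average over small shifts $s$ with a fixed smooth probability density. With $u_i$ and $\Sigma_i$ shifted, we have
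\begin{gather*}
|\nabla\Psi_i^s|^2\le|\nabla\eta_i|^2+\eta_i^2|\nabla u_i|^2+2\eta_i|\nabla\eta_i||\nabla u_i|1_{\Sigma_i},\\
W(x,|\Psi^s|^2)\le W(x,\eta^2)+C\sum_i\eta_i^21_{\Sigma_i}.
\end{gather*}
By Eq.~\eqref{star}, the cross term has mean integral at most
\[
C\|\nabla\eta_i\|_2\,|\Sigma_i|^{1/2}\,\|\nabla u_i\|_2=o(\Lambda^2).
\]
The mean potential cost and the mean of $\ep^{-2}\delta N$ are at most $C\ep^{-2}\sum_i|\Sigma_i|=o(\Lambda^2)$.

In the remaining terms, averaging replaces $\eta_i^2$ and $r\eta_i^2\mathbf e_\varphi$ by their mollifications. These converge uniformly, so (B) gives the limits of those terms. Choose a shift for which $E[\Psi^s]+\ep^{-2}\delta N$ is at most its mean, and normalize using Eq.~\eqref{renorm}. After $\ep\to0$, shrink the range of shifts and let $\sigma_0\to1$. This gives
\begin{equation}\label{upper}
\limsup\Lambda^{-2}(\min E-e_\ep)\le\sum_iF_i[v_i'] .
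\end{equation}

\medskip\noindent{\it Step 4: matching the bounds.}
The functional $F_i$ is strictly convex. It is invariant under rotations about the $z$ axis, and under reflection in a plane containing the axis combined with $v\to-v$. Averaging $v_i$ over these symmetries gives a field $w_i\mathbf e_\varphi/r$ with $F_i[v_i]\ge(\pi/m_i)I_i[w_i]$. The inequality is strict unless $v_i=w_i\mathbf e_\varphi/r$. For smooth $w$ vanishing near the axis, $F_i[w\mathbf e_\varphi/r]=(\pi/m_i)I_i[w]$. It remains to show that such $w$ approach $\inf I_i$.

Let $I_i[w]<\infty$. Truncating $w$ to $[0,k_iR_p^2]$ does not increase $I_i$. Cutting it off between $r=r_1$ and $2r_1$ adds at most
\[
C\Big(\int_{r<2r_1}n_iw^2/r\;dr\,dz\Big)^{1/2}
\]
to the gradient term, and this tends to zero with $r_1$. So we may assume that $w$ is bounded and vanishes near the axis. Extend it by zero outside $D$.

Let $T_\tau x=(1+\tau\zeta(x))x$. For bosons take $\zeta=1$. For pairs take $\zeta$ smooth and axisymmetric, equal to $-1$ where $V_p\le\mu_p/3$ and to $1$ where $V_p\ge2\mu_p/3$. Recall that $V_p\le\mu_p/4$ in $B$. For $x$ bounded away from the origin and small $\tau$, Lemma~\ref{L1} and the explicit form of $\bar n$ give
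\[
n_i(x')\le(1+C\tau)\,n_i(x)\quad\text{whenever }|x'-T_\tau x|\le\tau^2 .
\]
Let $w_\tau$ be $w\circ T_\tau^{-1}$ mollified at scale $\tau^2$. The last inequality shows that, where $n_i>0$ and away from the axis, $w_\tau$ samples $w$ only inside $D$. It also gives $\int n_i|\nabla w_\tau|\le(1+C\tau)\int_Dn_i|\nabla w|$. The other terms of $I_i$ converge, so $\limsup I_i[w_\tau]\le I_i[w]$.

Equations~\eqref{lower} and \eqref{upper} now match. Hence $v_i=w_i\mathbf e_\varphi/r$, and $w_i$ minimizes $I_i$. Strict convexity makes $w_i$ unique, so the whole family converges. \qed

\end{document}
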